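\documentclass[11pt,leqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\trace}{trace}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Singular parabolic equations in nondivergence form]{Continuity estimates for singular parabolic equations in nondivergence form with arbitrary coercive enthalpy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interior modulus of continuity for $\partial_t\beta(u)=a^{ij}(x,t)u_{ij}$, where the coefficients are uniformly elliptic and measurable, and nothing is assumed about the singularities of the coercive enthalpy $\beta$. This extends a theorem of DiBenedetto and Vespri [Arch. Rational Mech. Anal. {\bf 132} (1995), 247--309] from the Laplacian to linear and fully nonlinear operators in nondivergence form, in all dimensions.
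\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper establishes continuity estimates for the equation
\begin{equation}\label{lin}
\p_t\beta(u)\ni a^{ij}(x,t)u_{ij},\qquad \lambda I_n\le (a^{ij})\le\Lambda I_n,
\end{equation}
and for its fully nonlinear versions. The coefficients are only measurable. The enthalpy $\beta$ is any maximal monotone graph which is bounded on bounded sets and coercive, in the sense that $s\mapsto\beta(s)-s$ is monotone.

We begin with some background. A graph with one jump gives the two-phase Stefan problem, and a graph with one vertical tangent gives an equation of porous medium type. Several singular levels occur in multi-phase transitions and in the flow of immiscible fluids. For one singular level and operators in divergence form, the continuity of $u$ was proved by Caffarelli and Evans \cite{CE}, DiBenedetto \cite{D}, Sacks \cite{Sac} and Ziemer \cite{Z}. In that case at least one of the levels $\inf u$ and $\sup u$ is away from the singularity. This is no longer so for a general graph, which may have a dense set of jumps and a Cantor part. DiBenedetto and Vespri overcame this difficulty for the Laplacian.

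\begin{thm}[\cite{DV}]\label{DVthm}
Let $\beta$ be as above. Bounded solutions of $\p_t\beta(u)\ni\Delta u$ which are limits of solutions of regularized equations are continuous, with a local modulus of continuity that depends only on the data.
\end{thm}

In two space dimensions their proof covers general operators in divergence form. In higher dimensions it uses a comparison function tied to the Laplacian. This leaves the following question.

\begin{prob}\label{mainprob}
Does Theorem \ref{DVthm} hold, for every $\beta$ and in every dimension, when the Laplacian is replaced by a uniformly elliptic operator with measurable coefficients?
\end{prob}

The divergence form version of the problem is discussed in \cite[Section 5]{DUV} and \cite[Section 1.2]{GL}. See \cite{GV,GL} for finitely many jumps, and \cite{GSV} for coefficients with additional structure. We consider the nondivergence form version, where energy estimates are not available. For $\beta(s)=s$ it is answered by the theorem of Krylov and Safonov \cite{KS}. The closest published result known to us for a singular $\beta$ is that of Chang-Lara and Santos \cite{CS}, who proved H\"older estimates for nonnegative solutions of nonvariational equations of porous medium type.

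Let $\mathcal S_n$ be the space of symmetric $n\times n$ matrices, and fix $0<\lambda\le\Lambda$. For $X\in\mathcal S_n$, we write $\Mm(X)$ and $\Mp(X)$ for the infimum and the supremum of $\trace(AX)$ over $\lambda I_n\le A\le\Lambda I_n$. The open ball with center $x$ and radius $r$ is $B_r(x)$. We put $B_r=B_r(0)$ and $Q_r=B_r\times(-r^2,r^2)$. As in \cite{DV,GL}, we work with smooth enthalpies and prove estimates that do not depend on their smoothness.

\begin{defn}
Let $\beta\in C^\infty(\R)$ with $\beta'\ge1$. A continuous function $u$ is a \emph{solution} if
\begin{equation}\label{eq}
\Mm(D^2u)\le\beta'(u)u_t\le\Mp(D^2u)
\end{equation}
in the viscosity sense \cite{CIL}. It is a \emph{supersolution} if the left inequality holds.
\end{defn}

This class contains the $W^{2,1}_{n+1}$ solutions of \eqref{lin}. It also contains the viscosity solutions of $\p_t\beta(u)=F(D^2u,x,t)$ for uniformly elliptic $F$ with $F(0,x,t)=0$. Our main result answers Problem \ref{mainprob} affirmatively for all these equations.

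\begin{thm}\label{main}
For every $M>0$ there is a function $\omega$ with $\omega(0+)=0$, depending only on $n,\lambda,\Lambda$ and $M$, such that the following holds. If $\beta\in C^\infty(\R)$, $\beta'\ge1$, and $u$ is a solution of \eqref{eq} in $Q_1$ with $\osc_{Q_1}\beta(u)\le M$, then
$$\osc_{Q_r}u\le\omega(r)\qquad\text{for all }0<r\le1.$$
\end{thm}

The mollifications of any graph as in \eqref{lin} satisfy $\beta'\ge1$ and are locally uniformly bounded. Hence every bounded family of solutions of the regularized equations is locally equicontinuous, and all its limits have the same modulus of continuity. Some coercivity is needed: if $\beta$ is constant on an interval, then every function of $t$ with values in that interval solves \eqref{lin}.

Equation \eqref{lin} arises when a fully nonlinear equation is differentiated in time. This gives a consequence whose statement involves no regularization.

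\begin{thm}\label{time}
Let $F:\mathcal S_n\to\R$ satisfy $\Mm(X-Y)\le F(X)-F(Y)\le\Mp(X-Y)$, and let $\phi:\R\to\R$ be nondecreasing and Lipschitz. Let $v_0\in C^2(\R^n)$, with $v_0$ and $D^2v_0$ bounded. Let $v$ be the viscosity solution, bounded on finite time intervals, of
$$v_t=\phi(F(D^2v))\quad\text{in }\R^n\times(0,\infty),\qquad v(\cdot,0)=v_0.$$
Then $v_t$ exists and is continuous in $\R^n\times(0,\infty)$.
\end{thm}

Here $F$ need not be convex, and $\phi$ may be constant on infinitely many intervals.

Let us describe the proof of Theorem \ref{main}. Suppose that $0\le u\le1$. The first ingredient is a measure estimate, Lemma \ref{meas}, for the pressure $\int du/\beta(u)$. The pressure is a classical variable for porous media and is also the unknown in \cite{CS}. It satisfies an inequality in which $\beta$ does not appear. We slide paraboloids below it and apply the area formula, following Cabr\'e \cite{Cab} and Savin \cite{Sav}, and we bound the Hessian at contact points as in \cite[Lemma 2.1]{Le}. The space-time Jacobian is of the type used by Tso \cite{T}, and the vertices are taken in a superlevel set, as in Imbert and Silvestre \cite{IS}. Our paraboloids start from a point and open up in time. Averaging over the starting time accounts for all scales at once.

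The measure estimate yields a Harnack-type statement at levels where $\beta$ grows at most linearly. The levels $0$ and $1$ need not be of this kind, but some intermediate level $k$ is. The second ingredient, Lemma \ref{touch}, exploits this. If $\{u<k\}$ contains no large paraboloid, then each of its points is followed by a ball on which $u\ge1/4$, whose radius is comparable to its distance from the point. These balls can be tiny and short-lived. The third ingredient, Lemma \ref{erosion}, shows that a fixed number of them at one scale lifts $u$ away from $0$, even when there are long delays between them. Like \cite{DV}, it uses radial comparison functions. An induction on scales then combines these facts.

The proof contains a compactness argument, so it gives no formula for $\omega$. It would be of interest to know whether a power of $|\log r|^{-1}$ always works. We do not treat operators in divergence form with measurable coefficients.

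Section \ref{meas_sec} contains the first two ingredients and Section \ref{bar_sec} the third. Theorems \ref{main} and \ref{time} are proved in Section \ref{pf_sec}.

\section{Measure estimate and touching lemma}\label{meas_sec}

After a dilation in $x$, we assume from now on that $\lambda=1$. Constants depending only on $n$ and $\Lambda$ are called universal. An equation is said to hold in a compact set if it holds in a neighborhood of that set. For $M\ge1$, let
$$\mathcal E_M=\{\beta\in C^\infty(\R):\ \beta'\ge1,\ \beta(0)=0,\ \beta(1)\le M\}.$$
The inequalities \eqref{eq} are invariant under translations and under $(x,t)\mapsto(rx,r^2t)$. If $u$ is a solution for $\beta\in\mathcal E_M$, then $1-u$ is a solution for
$$\tilde\beta(s):=\beta(1)-\beta(1-s),\qquad\tilde\beta\in\mathcal E_M.$$

Let $u\ge a$ be a supersolution and let $\e>0$. We define its \emph{pressure} with parameters $(a,\e)$ by
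$$p=h(u),\qquad h(s)=\int_a^s\frac{d\sigma}{\beta(\sigma)-\beta(a)+\e}.$$
Since $h''=-\beta'(h')^2$, we have $h'(u)D^2u=D^2p+\beta'(u)Dp\otimes Dp$. Therefore
$$\beta'(u)p_t\ge\Mm(D^2p)+\beta'(u)|Dp|^2.$$
Dividing by $\beta'(u)\ge1$ gives
\begin{equation}\label{peq}
p_t\ge|Dp|^2+\min\{\Mm(D^2p),0\}.
\end{equation}
The same computation for test functions shows that \eqref{peq} holds in the viscosity sense.

The following lemma controls an integral of $p$ by its value at one later point.

\begin{lem}[Measure estimate]\label{meas}
Let $H>0$ and $R>1+2\sqrt H$. Let $p\ge0$ be a continuous viscosity solution of the inequality \eqref{peq} in $Z=\oB_R\times[-2,0]$. Then
\begin{equation}\label{measest}
\int_{-2}^{-1}\!\int_{B_1}\Big(\min\{p(y,s),H\}-p(0,0)-\frac{|y|^2}2\Big)^+dy\,ds
\le C_*\big|\{(x,t)\in Z:\ |x|\le R_*,\ p\le H\}\big|,
\end{equation}
where $C_*=n\Lambda(1+(n-1)\Lambda)^n$ and $R_*=1+2\sqrt{n\Lambda}$.
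\end{lem}

\begin{proof}
Denote the left side of \eqref{measest} by $\mathcal I(p)$.

{\it Step 1: An inequality for smooth functions.} Let $f$ be any smooth function with $f>H-(R-1)^2/4$ in $Z$. Put $\theta=\frac12|Df|^2-f_t$. For $\tau\in(0,2)$ define
$$J_f(x,t,\tau)=\theta\det(I_n+\tau D^2f)$$
if $\theta\ge0$, $I_n+\tau D^2f\ge0$ and $|x+\tau Df|\le1$, and $J_f=0$ otherwise. We show that
\begin{equation}\label{area}
\mathcal I(f)\le\iint_{Z\cap\{f\le H\}}\int_0^2J_f(x,t,\tau)\,d\tau\,dx\,dt.
\end{equation}

Fix $s\in(-2,-1)$. For $y\in B_1$ and
\begin{equation}\label{brange}
f(0,0)+|y|^2/2<b<\min\{f(y,s),H\},
\end{equation}
consider
$$\Phi(x,t)=b-\frac{|x-y|^2}{2(t-s)},\qquad s<t\le0.$$
For $t$ close to $s$ we have $\Phi<f$ in $\oB_R$. For $|x|=R$ we have $\Phi<H-(R-1)^2/4<f$. On the other hand, $\Phi(0,0)>f(0,0)$. So $\Phi$ touches $f$ from below for the first time at a point $(x,t)\in B_R\times(s,0)$. At this point, with $\tau=t-s$,
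\begin{equation}\label{map}
y=x+\tau Df,\qquad b=f+\frac\tau2|Df|^2.
\end{equation}
Moreover $f\le H$, $I_n+\tau D^2f\ge0$, and $f_t\le\Phi_t=\frac12|Df|^2$ there.

View \eqref{map} as a smooth map $(x,t)\mapsto(y,b)$. Differentiation gives $db-Df\cdot dy=-\theta\,dt$. Hence the absolute value of its Jacobian at a contact point is $J_f(x,t,t-s)$. Every pair $(y,b)$ as in \eqref{brange} is the image of a contact point. The area formula, followed by integration in $s$, gives \eqref{area}.

{\it Step 2: Semiconcave functions.} Inequality \eqref{area} remains true if $f$ is only semiconcave in $(x,t)$ near $Z$. Indeed, the mollifications $f_\delta$ converge uniformly to $f$. By Aleksandrov's theorem, their first and second derivatives converge almost everywhere to the pointwise derivatives of $f$. The first derivatives of $f_\delta$ are uniformly bounded and $D^2f_\delta$ is uniformly bounded above, so $J_{f_\delta}$ is uniformly bounded. Finally, $J_f\chi_{\{f\le H\}}$ is an upper semicontinuous function of $(f,f_t,Df,D^2f)$. The reverse Fatou lemma thus applies.

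{\it Step 3: Use of the equation.} Let $f$ be an inf-convolution of $p$ in $(x,t)$ with a small parameter. Then $f$ is semiconcave, uniformly close to $p$, and satisfies \eqref{peq} in the viscosity sense, hence almost everywhere. Consider a point where \eqref{peq} holds for $f$, and a value of $\tau$ with $J_f>0$. Then $\theta>0$ and $D^2f\ge-I_n/\tau$, so
\begin{equation}\label{theta}
0<\theta+\tfrac12|Df|^2\le-\Mm(D^2f)\le n\Lambda/\tau.
\end{equation}
Since $\Mm(D^2f)<0$, the largest eigenvalue of $D^2f$ is at most $(n-1)\Lambda/\tau$. Therefore $J_f\le(1+(n-1)\Lambda)^n\theta$. By \eqref{theta}, $J_f$ vanishes for $\tau>n\Lambda/\theta$. As $\theta$ does not depend on $\tau$, we obtain
$$\int_0^2J_f(x,t,\tau)\,d\tau\le C_*.$$
Also by \eqref{theta}, $J_f>0$ implies $|x|\le1+\tau|Df|\le1+\sqrt{2n\Lambda\tau}\le R_*$. Thus \eqref{area} gives \eqref{measest} for $f$. We conclude by letting $f\to p$.
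\end{proof}

For a solution we can apply Lemma \ref{meas} to both $u$ and $1-u$. This gives a pointwise estimate near a level above which $\beta$ grows almost linearly.

\begin{lem}[Harnack-type estimate]\label{harnack}
Given $M,G\ge1$ and $\gamma\in(0,1)$, there are $\e\in(0,\gamma)$ and $R\ge2$, depending only on $n,\Lambda,M,G,\gamma$, with the following property. Let $\beta\in\mathcal E_M$, and let $u$ be a solution in $\oB_R\times[-2,0]$ with $0\le a\le u\le1$. Suppose that
$$u(0,0)\le a+\e\qquad\text{and}\qquad\beta(a+s)-\beta(a)\le Gs+\e\quad\text{for }0\le s\le\gamma.$$
Then $u<a+2\gamma$ in $\oB_{1/2}\times[-3/2,-1]$.
\end{lem}

\begin{proof}
Suppose that $u(z_1)\ge a+2\gamma$ for some $z_1\in\oB_{1/2}\times[-3/2,-1]$. We first show that
\begin{equation}\label{dens}
|\{u\ge a+\gamma\}\cap(B_1\times(-2,-1))|\ge\delta=\delta(n,\Lambda,M,\gamma)>0.
\end{equation}
Let $v(x,t)=1-u(z_1+(x/8,t/64))$ in $Z=\oB_4\times[-2,0]$. Let $\tilde h(v)$ be its pressure for $\tilde\beta$, with parameters $(0,1)$. On $[0,1]$ we have $1/(M+1)\le\tilde h'\le1$. Put
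$$H=\tilde h(1-a-\gamma)\le1,\qquad g=\frac\gamma{M+1},\qquad X=|Z\cap\{\tilde h(v)\le H\}|.$$
Then $H-\tilde h(v(0,0))\ge g$. So the integrand in \eqref{measest} is at least $g/2$ where $|y|<\sqrt g$ and $\tilde h(v)>H$. Lemma \ref{meas} gives $\frac g2(|B_{\sqrt g}|-X)\le C_*X$. This bounds $X$ from below, and \eqref{dens} follows by scaling back.

Now let $p=h(u)$ be the pressure of $u$ with parameters $(a,\e)$. This time take $H=h(a+\gamma)\le1/\e$ and $R=2+2\e^{-1/2}$. The hypotheses give
$$H-p(0,0)\ge\int_\e^\gamma\frac{ds}{Gs+2\e}.$$
By \eqref{dens} and Lemma \ref{meas},
$$\delta\Big(\int_\e^\gamma\frac{ds}{Gs+2\e}-\frac12\Big)\le2C_*|B_{R_*}|.$$
The left side tends to infinity as $\e\to0$. This is a contradiction for small $\e$.
\end{proof}

Let $\beta\in\mathcal E_M$. The uncentered maximal function of $\beta'\chi_{[0,1]}$ exceeds $10M$ on a set of measure at most $1/5$. We can therefore fix a level $k=k(\beta)\in[1/2,3/4]$ such that
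\begin{equation}\label{good}
|\beta(s)-\beta(k)|\le10M|s-k|\qquad\text{for all }s\in[0,1].
\end{equation}
For $z=(y,s)$ and $r\ge0$, consider the forward paraboloid
$$P_r(z)=\{(x,t):\ |x-y|^2\le t-s\le r^2\}.$$
Given $u$, let $r(z)$ be the least $r\in[0,1]$ for which $P_r(z)$ contains a point where $u\ge k$. We set $r(z)=\infty$ if there is no such $r$.

The next lemma turns the point at which the paraboloid first meets $\{u\ge k\}$ into a ball of comparable size.

\begin{lem}[Touching lemma]\label{touch}
There is $c_*=c_*(n,\Lambda,M)\in(0,1)$ with the following property. Let $\beta\in\mathcal E_M$, $z=(y,s)$ and $0<r\le1$. Let $0\le u\le1$ be a solution in $\oB_{2r}(y)\times[s,s+r^2]$ with $r(z)=r$. Then there are $x_1\in\oB_r(y)$ and $t_1\in[s,s+r^2]$ such that
$$u(\cdot,t_1)\ge1/4\qquad\text{in }B_{c_*r}(x_1).$$
\end{lem}

\begin{proof}
By scaling, let $z=0$ and $r=1$. Then $v=1-u$ satisfies $v\ge1-k$ in $P_1(0)$, and $v(x_1,1)=1-k$ for some $x_1\in\oB_1$. Let $p=\tilde h(v)$ be the pressure of $v$ with parameters $(0,1)$. Put
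$$\xi=|x|-\sqrt t+2(1-t),\qquad\varphi=\tilde h(1-k)-\mu\xi,\qquad\mu=4+2n\Lambda.$$
In the region $\{1/2\le t\le1,\ \sqrt t\le|x|\le2\}$ we have
$$\varphi_t\le3\mu<\mu^2-2n\Lambda\mu\le|D\varphi|^2+\min\{\Mm(D^2\varphi),0\}.$$
On $|x|=\sqrt t$ we have $\varphi\le\tilde h(1-k)\le p$. On the rest of the parabolic boundary $\xi\ge1$, so $\varphi<0\le p$. Hence $p\ge\varphi$ in this region, by \eqref{peq}.

Let $0<d\le1/2$. In $\oB_d(x_1)\times[1-d^2,1]$ we have $\xi\le4d$. Since $\tilde h'\ge1/(M+1)$ on $[0,1]$, it follows that in this cylinder
$$v\ge a:=1-k-d',\qquad d':=4\mu(M+1)d.$$
If $d'\le1/4$, then $a\ge0$ and \eqref{good} gives
$$\tilde\beta(a+s)-\tilde\beta(a)\le10Ms+20Md'\qquad\text{for }0\le s\le1/8.$$
Take $\e$ and $R$ from Lemma \ref{harnack} with $G=10M$ and $\gamma=1/8$, and choose $d$ so that $20Md'=\e$. We apply that lemma to $v$, at the point $(x_1,1)$ and at the scale $\sigma=d/R$. It gives $v<a+1/4\le3/4$ in $B_{\sigma/2}(x_1)$ at time $1-\sigma^2$. So $c_*=\sigma/2$ works.
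\end{proof}

\section{Barriers and expansion of positivity}\label{bar_sec}

In this section $\beta\in\mathcal E_M$, and only supersolutions are used. We compare them with functions $\varphi$ that are smooth in a compact space-time region and satisfy
\begin{equation}\label{sub}
\beta'(\varphi)\varphi_t\le\Mm(D^2\varphi).
\end{equation}
A supersolution which lies above $\varphi$ on the parabolic boundary lies above $\varphi$ in the whole region. Indeed, for $\mu$ large and then $\delta$ small, $\varphi-\delta e^{\mu t}$ satisfies \eqref{sub} strictly, so there can be no first touching point.

We write $\psi_R(x)=(1-|x|/R)^+$ and
$$E(r)=\frac1{2\kappa}e^{-\kappa r^2},\qquad\kappa=8n\Lambda.$$
Since $D^2E(|x|)=E(|x|)(4\kappa^2x\otimes x-2\kappa I_n)$, we have
\begin{equation}\label{Esub}
\Mm(D^2E(|x|))\ge0\qquad\text{for }|x|\ge1/4.
\end{equation}

The first lemma limits the speed at which a lower bound is lost, both for $u$ and for $\beta(u)$.

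\begin{lem}[Persistence]\label{persist}
There are universal constants $c_0\in(0,1)$ and $C_0\ge1$ such that the following holds. Let $u\ge a$ be a supersolution in $\oB_1\times[0,T]$, and let $A>0$.
\begin{enumerate}
\item[(i)] If $u(\cdot,0)\ge a+A\psi_1$ in $B_1$, then $u\ge a+c_0Ae^{-C_0t}\psi_1$ in $B_1\times[0,T]$.
\item[(ii)] If $u(\cdot,0)\ge a+A$ in $B_1$, then there is a smooth nonincreasing function $\alpha\ge0$ on $[0,T]$ with $\alpha(0)=A$ such that $u(\cdot,t)\ge a+\alpha(t)$ in $\oB_{1/2}$ and
$$\beta(a+\alpha(t))\ge\beta(a+A)-C_0\int_0^t\alpha(s)\,ds.$$
\end{enumerate}
\end{lem}

\begin{proof}
Translating $u$ and $\beta$, we may assume that $a=0$. The bound on $\beta(1)$ is not used.

(i) The function $w=E(|x|)-E(1)$ satisfies $c_0\psi_1\le w\le\psi_1$ in $B_1$. By \eqref{Esub}, $\Mm(D^2w)\ge-C_0w$ in $B_1$. Since $\beta'\ge1$, the function $Ae^{-C_0t}w$ satisfies \eqref{sub}.

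(ii) Fix the least integer $m\ge1+(n-1)\Lambda$, and let $\mathbb B$ be the unit ball of $\R^m$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,3/4]$ and to $1$ near $1$. Define a radial function $U_0$ by $U_0(0)=A$ and $U_0'(r)=-b\chi(r)r^{1-m}$, with $b>0$ chosen so that $U_0(1)=0$. Then $U_0$ is superharmonic in $\mathbb B$ and harmonic near $\p\mathbb B$. By the classical theory \cite[Chapter V]{LSU}, the problem
$$\p_t\beta(U)=\Lambda\Delta U\ \text{ in }\mathbb B\times(0,\infty),\qquad U=0\ \text{ on }\p\mathbb B,\qquad U(\cdot,0)=U_0$$
has a smooth radial solution with $0\le U\le A$. The maximum principle for $U_t$ gives $U_t\le0$. Hence $\Delta U\le0$, and so $U_r\le0$.

Let $\varphi(x,t)=U(|x|,t)$ for $x\in\oB_1\subset\R^n$. Then
$$\Mm(D^2\varphi)=\min\{U_{rr},\Lambda U_{rr}\}+(n-1)\Lambda\frac{U_r}r\ge\min\{\Delta U,\Lambda\Delta U\}=\beta'(\varphi)\varphi_t.$$
Thus $u\ge\varphi$. In particular $u(\cdot,t)\ge\alpha(t):=U(1/2,t)$ in $\oB_{1/2}$.

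Fix a smooth $\zeta\ge0$ with integral $1$, supported in the shell $\{1/2<|x|<3/4\}$ of $\R^m$. On this shell $0\le U\le\alpha$ and $U_0=A$. Therefore
$$\beta(\alpha(t))\ge\int\beta(U(\cdot,t))\zeta=\beta(A)+\Lambda\int_0^t\!\!\int U\Delta\zeta\ge\beta(A)-C_0\int_0^t\alpha.\qedhere$$
\end{proof}

The enthalpy released in the middle of a ball can be used to enlarge the ball. The gain in radius is proportional to the fraction released.

\begin{lem}[Expansion]\label{expand}
There is a universal $c_1\in(0,1)$ such that the following holds. Let $a\ge0$, $0<A'<A\le1-a$, and
$$\vartheta=\frac{\beta(a+A)-\beta(a+A')}{\beta(a+A)-\beta(a)},\qquad R\le R'\le(1+c_1\vartheta)R,\qquad T\ge\frac{MR^2}{A'}.$$
Let $u\ge a$ be a supersolution in $\oB_{R'}\times[0,T]$ with $u(\cdot,0)\ge a+2A\psi_R$ in $B_R$. Then
$$u(\cdot,T)\ge a+c_1A'e^{-C_0T/R^2}\psi_{R'}\qquad\text{in }B_{R'}.$$
\end{lem}

\begin{proof}
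By scaling and translation, let $R=1$, $a=0$ and $\beta(0)=0$. Then $m:=\beta(A)\le M$. Below, $c$ and $C$ denote universal constants.

We have $u(\cdot,0)\ge A$ in $B_{1/2}$. Lemma \ref{persist}(ii), rescaled, gives a smooth nonincreasing $\alpha$ with $\alpha(0)=A$ such that
$$u(\cdot,t)\ge\alpha(t)\ \text{ in }\oB_{1/4},\qquad m-\beta(\alpha(t))\le4C_0\int_0^t\alpha.$$
Let $t_1$ be the last time in $(0,T]$ with $\alpha(t_1)\ge A'$. Then
\begin{equation}\label{heat}
\int_0^{t_1}\alpha\ge\frac{\vartheta m}{4C_0}.
\end{equation}
Indeed, if $t_1<T$ then $\alpha(t_1)=A'$, while if $t_1=T$ the integral is at least $A'T\ge m$.

Define $\rho$ on $[0,t_1]$ by
$$\rho(t)=1+(R'-1)\frac{\int_0^t\alpha}{\int_0^{t_1}\alpha}.$$
By \eqref{heat}, $0\le\rho'\le4C_0c_1\alpha/m$. Let $g$ solve
$$g'=1+\beta(g)/m,\qquad g(0)=0.$$
For $0\le\xi\le A/2$ we have $\xi\le g(\xi)\le2\xi$ and $g''=\beta'(g)g'/m$. In the region $\{0\le t\le t_1,\ 1/4\le|x|\le\rho(t)\}$, put
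$$w=E(|x|)-E(\rho(t)),\qquad\varphi=g(\alpha(t)w).$$
There $0\le w\le1/2$, $|Dw|\ge c$ and $w_t\le C\rho'$. For $c_1$ small this gives $w_t\le\alpha|Dw|^2/m$. Using $\alpha'\le0$ and \eqref{Esub}, we find
$$\beta'(\varphi)\varphi_t\le\beta'(\varphi)g'\alpha w_t\le g''\alpha^2|Dw|^2\le\Mm(D^2\varphi).$$

We have $\varphi\le\alpha\le u$ on $|x|=1/4$, and $\varphi=0$ on $|x|=\rho(t)$. At $t=0$ we have $\varphi\le2A\psi_1\le u$. Hence $u\ge\varphi$ in the region. Together with the bound in $\oB_{1/4}$, this gives $u(\cdot,t_1)\ge cA'\psi_{R'}$ in $B_{R'}$. We conclude by applying Lemma \ref{persist}(i) in $\oB_{R'}\times[t_1,T]$ and decreasing $c_1$.
\end{proof}

When $\beta$ is close to having a jump at $0$, one ball of positivity need not spread very far, and several are needed. In the next lemma it is essential that their number $N$ does not depend on the total time $T_1$.

\begin{lem}[Repeated expansion]\label{erosion}
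Let $c\in(0,1)$, and let $\beta_j\in\mathcal E_M$ converge pointwise on $[0,1]$. There are an integer $N$ and $T_0\ge1$ such that for every $T_1>0$ there are $\eta\in(0,1/8]$ and $j_0$ with the following property.

Let $j\ge j_0$ and $t_1<\dots<t_{N+1}\le t_1+T_1$, with $t_{i+1}-t_i\ge T_0$. Let $u\ge0$ be a supersolution for $\beta_j$ in $\oB_4\times[t_1,t_{N+1}]$. Suppose that for each $i\le N$ we have $u(\cdot,t_i)\ge1/4$ on some ball of radius $c$ contained in $B_1$. Then $u(\cdot,t_{N+1})\ge\eta$ in $B_1$.
\end{lem}

\begin{proof}
{\it Step 1: Reduction.} Take a finite $c/2$-net in $B_1$. A fixed fraction of the $N$ balls contain $B_{c/2}(y)$ for one point $y$ of the net. We keep only these balls, move $y$ to the origin, and dilate by $4/c$. Thus, with $L=8/c$, we may assume that $u\ge0$ is a supersolution in $\oB_{L+2}\times[t_1,t_{N+1}]$ and
$$u(\cdot,t_i)\ge1/4\quad\text{in }B_2,\qquad i=1,\dots,N.$$
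We must show that $u(\cdot,t_{N+1})\ge\eta$ in $B_L$.

{\it Step 2: Constants.} Let $\beta_\infty=\lim\beta_j$. Choose an integer $q$ with $(1+c_1/2)^q\ge L$, and set $A_0=1/16$. For $l=0,\dots,q-1$, choose $A_l'\in(0,A_l)$ such that
$$\beta_\infty(2A_l')-\beta_\infty(0+)\le A_l/4,$$
and then set
$$\tau_l=ML^2/A_l',\qquad2A_{l+1}=c_1A_l'e^{-C_0\tau_l}.$$
Finally, put
$$A_q'=\frac{A_q}2,\qquad\tau_q=\frac{ML^2}{A_q'},\qquad\sigma=\frac{c_1A_q}{2M},\qquad T_0=\sum_{l=0}^q\tau_l,\qquad N=\Big\lceil\frac{2L}\sigma\Big\rceil.$$
None of these numbers depends on $T_1$. Given $T_1$, let
$$\eta=c_0c_1A_q'e^{-C_0T_1}\frac\sigma{2L+2}.$$
Then $\eta\le A_l'$ for all $l$. Since $\beta_\infty(\eta)\ge\beta_\infty(0+)$, there is $j_0$ such that for $j\ge j_0$ and $l<q$,
\begin{equation}\label{half}
\beta_j(\eta+A_l')-\beta_j(\eta)\le\frac{A_l}2\le\frac12\big(\beta_j(\eta+A_l)-\beta_j(\eta)\big).
\end{equation}

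{\it Step 3: Iteration.} Let $R_i=\min\{1+(i-1)\sigma/2,L\}$. We show by induction that
\begin{equation}\label{melt}
u\ge\eta\qquad\text{in }\oB_{R_i}\times[t_i,t_{N+1}].
\end{equation}
The case $i=N+1$ is the assertion of the lemma. The case $i=1$ follows from Lemma \ref{persist}(i) in $B_2$.

Assume \eqref{melt} for some $i\le N$. At time $t_i$ we have $u\ge1/4\ge\eta+2A_0\psi_1$ in $B_1$. For $l=0,\dots,q-1$ in turn, apply Lemma \ref{expand} with
$$a=\eta,\quad A=A_l,\quad A'=A_l',\quad R=R_i^{l/q},\quad R'=R_i^{(l+1)/q},\quad T=\tau_l.$$
This is allowed, because $u\ge\eta$ by \eqref{melt} and $\vartheta\ge1/2$ by \eqref{half}. At time $t_i+T_0-\tau_q$ we obtain $u\ge2A_q\psi_{R_i}$.

Apply Lemma \ref{expand} once more, with $a=0$, $A=A_q$ and $A'=A_q'$. Now $\vartheta\ge A_q/(2M)$, so we may take $R=R_i$ and $R'=R_i+\sigma$. For every $t\in[t_i+T_0,t_{N+1}]$ we get
$$u(\cdot,t)\ge c_1A_q'e^{-C_0T_1}\psi_{R_i+\sigma}\ge\eta\qquad\text{in }\oB_{R_i+\sigma/2}.$$
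This proves \eqref{melt} for $i+1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{time}}\label{pf_sec}

Theorem \ref{main} is obtained by iterating the following statement, which reduces the oscillation of $\beta(u)$.

\begin{prop}\label{decay}
There are $R\ge1$ and $\eta_*>0$, depending only on $n,\Lambda$ and $M$, with the following property. If $\beta\in\mathcal E_M$ and $0\le u\le1$ is a solution in $Q_R$, then
\begin{equation}\label{alt}
\text{either}\quad\beta(u)\ge\eta_*\ \text{ in }Q_{1/2}\qquad\text{or}\quad u\le1-\eta_*\ \text{ in }Q_{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Otherwise, there are $\beta_j\in\mathcal E_M$ and solutions $0\le u_j\le1$ in $Q_j$ for which \eqref{alt} fails with $\eta_*=1/j$. By Helly's theorem, we may assume that $\beta_j$ converges pointwise on $[0,1]$. We will prove \eqref{alt} for all large $j$ with a constant independent of $j$, which is a contradiction.

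We write $u=u_j$ and $\beta=\beta_j$. The level $k$ and the function $r(z)$ are those of Section \ref{meas_sec}. All cylinders below have size bounded independently of $j$ and lie within a bounded distance of $Q_{j/2}$. They are therefore contained in $Q_j$ when $j$ is large.

{\it Step 1: Constants.} Let $N$ and $T_0$ be given by Lemma \ref{erosion} for the sequence $\beta_j$ and $c=c_*/6$. Choose an integer $l\ge2$ with $4^l\ge8Nl$, and put
$$K=2^l,\qquad J=Nl,\qquad T=4J(9T_0+1),\qquad G=4C_0TK^2.$$
Let $\eta\le1/8$ be given by Lemma \ref{erosion} with $T_1=TK^2$. Let $\e$ be given by Lemma \ref{harnack} with this $G$ and with $\gamma=\eta$. These constants are independent of $j$.

Let $k_0$ be a maximum point of $\beta(s)-Gs$ on $[0,\eta]$. It may depend on $j$. We have
\begin{equation}\label{sun}
\beta(k_0)-\beta(s)\ge G(k_0-s)\qquad\text{for }0\le s\le\eta.
\end{equation}
For $z_0=(x_0,t_0)$, define
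$$Z_\rho(z_0)=\oB_\rho(x_0)\times[t_0-T\rho^2,t_0],\qquad V=(\beta(k_0)-\beta(u))^+.$$

{\it Step 2: Induction on scales.}

\noindent{\bf Claim.} {\it Let $0<\rho\le1$ and $Z_\rho(z_0)\subset Q_{j/2}$. If $r(z)\le\rho$ for all $z\in Z_\rho(z_0)$, then
$$V(z_0)\le\frac12\max_{Z_\rho(z_0)}V.$$}

Fix $j$. If $\rho$ is small enough, then $r(z_0)\le\rho$ and the local uniform continuity of $u$ give $u(z_0)\ge1/4>k_0$, so that $V(z_0)=0$. It therefore suffices to prove the Claim for $\rho$, assuming it for $\rho'=\rho/K$.

Let $S=\max_{Z_\rho(z_0)}V$. We may assume that $S>0$. For $i=1,\dots,J$, let
$$s_i=t_0-\frac{iT\rho^2}{2J},\qquad W_i=\oB_{3\rho'}(x_0)\times[s_i-2T\rho'^2,s_i]\subset Z_\rho(z_0).$$
Since $K^2\ge8J$, the time intervals of these cylinders are separated from each other, and from $t_0$, by at least $T\rho^2/(4J)=(9T_0+1)\rho^2$.

{\it Case 1: each $W_i$ contains a point $z_i$ with $r(z_i)>\rho'$.} The numbers $r(z_i)$ lie in $(\rho',\rho]$, which is a union of $l$ dyadic intervals. So $N$ of them lie in one interval $(\sigma/2,\sigma]$, where $2\rho'\le\sigma\le\rho$. For each of these points, Lemma \ref{touch} gives a time and a ball of radius $c_*\sigma/2$ on which $u\ge1/4$. The balls are contained in $B_{3\sigma}(x_0)$. The times are separated from each other, and from $t_0$, by at least $9T_0\rho^2\ge T_0(3\sigma)^2$. They precede $t_0$ by at most $T\rho^2\le TK^2(3\sigma)^2$. Lemma \ref{erosion}, at the scale $3\sigma$, gives $u(z_0)\ge\eta\ge k_0$. Hence $V(z_0)=0$.

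{\it Case 2: $r(z)\le\rho'$ throughout some $W_i$.} Let $x\in\oB_{\rho'}(x_0)$. For every $z\in Z_{\rho'}(x,s_i)$ we have $Z_{\rho'}(z)\subset W_i$. Applying the Claim for $\rho'$ twice, we obtain
\begin{equation}\label{quarter}
V(\cdot,s_i)\le S/4\qquad\text{in }\oB_{\rho'}(x_0).
\end{equation}
Let $a=\min_{Z_\rho(z_0)}u$, so that $S=\beta(k_0)-\beta(a)$. Define $A>0$ by $\beta(a+A)=\beta(k_0)-S/4$. By \eqref{sun},
$$A\le k_0-a\le S/G.$$
By \eqref{quarter}, $u(\cdot,s_i)\ge a+A$ in $B_{\rho'}(x_0)$. We apply Lemma \ref{persist}(ii) in $\oB_{\rho'}(x_0)\times[s_i,t_0]$. Since $t_0-s_i\le TK^2\rho'^2$, it gives
$$\beta(u(z_0))\ge\beta(a+A)-C_0TK^2A\ge\beta(k_0)-\frac S4-\frac S4.$$
This proves the Claim.

{\it Step 3: A lower bound for $\beta(u)$.} We show that if $Z_1(z_0)\subset Q_{j/2}$ and $r(z)\le1$ for all $z\in Z_1(z_0)$, then
\begin{equation}\label{lift}
\beta(u(z_0))\ge\e/2.
\end{equation}
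Since $V\le\beta(k_0)$, the Claim gives $\beta(u(z_0))\ge\beta(k_0)/2$. This is enough when $\beta(k_0)\ge\e$.

If $\beta(k_0)<\e$, then \eqref{sun} gives $\beta(s)\le Gs+\e$ on $[0,\eta]$. Suppose that $u(z_0)\le\e$. Lemma \ref{harnack}, with $a=0$ and at the scale $2$, gives
$$u<2\eta<k\qquad\text{in }\oB_1(x_0)\times[t_0-6,t_0-4].$$
Then $r(x_0,t_0-6)=\infty$. As $T\ge6$, this contradicts our assumption. So $\beta(u(z_0))\ge u(z_0)>\e$, and \eqref{lift} holds again.

{\it Step 4: Conclusion.} Let $\tilde N$ and $\tilde T_0$ be given by Lemma \ref{erosion} for the sequence $\tilde\beta_j$ and $c=1/3$. Put $T'=T+9\tilde T_0+2$ and $T''=(\tilde N+1)T'$. Consider
$$\tilde W_i=\oB_2\times[-iT'-T,-iT'],\qquad i=1,\dots,\tilde N.$$

Suppose first that each $\tilde W_i$ contains a point $(y_i,\tau_i)$ with $r(y_i,\tau_i)=\infty$. Then $1-u>1-k\ge1/4$ in $B_1(y_i)\subset B_3$ at time $\tau_i+1$. We apply Lemma \ref{erosion} to $1-u$ at the scale $3$, with $T_1=T''$ and with any final time in $(-1/4,1/4)$. This gives the second alternative in \eqref{alt}, with a constant independent of $j$.

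Otherwise $r(z)\le1$ throughout some $\tilde W_i$. By \eqref{lift}, we have $u(\cdot,-iT')\ge A:=\beta^{-1}(\e/2)$ in $B_1$. The two parts of Lemma \ref{persist}, together with $\beta(u)\ge u$, give
$$\beta(u)\ge\max\Big\{\frac{c_0}2Ae^{-C_0T''},\ \frac\e2-C_0T''A\Big\}\qquad\text{in }Q_{1/2}.$$
The right side has a positive lower bound independent of $A$, and hence of $j$. This is the first alternative in \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\delta<M$. Let $R$ and $\eta_*$ be given by Proposition \ref{decay} for the class $\mathcal E_{M/\delta}$. Suppose that $d:=\osc_{Q_r}u\ge\delta$ for some $r\le1$, and let $a=\inf_{Q_r}u$. Then $(u-a)/d$ takes values in $[0,1]$ in $Q_r$. It is a solution for the enthalpy
$$s\mapsto\frac{\beta(a+ds)-\beta(a)}d,$$
which belongs to $\mathcal E_{M/\delta}$. Since $\beta'\ge1$, either alternative in \eqref{alt} gives
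$$\osc_{Q_{r/(2R)}}\beta(u)\le\osc_{Q_r}\beta(u)-\delta\eta_*.$$
This can happen at most $M/(\delta\eta_*)$ times in succession. Hence $\osc_{Q_r}u<\delta$ whenever $r\le(2R)^{-1-M/(\delta\eta_*)}$. As $\delta$ is arbitrary and $\osc_{Q_1}u\le M$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
We use the existence, comparison and stability theorems for viscosity solutions \cite{CIL}. After rescaling time, $\phi$ has Lipschitz constant at most $1/2$. Choose smooth functions $\phi_j\to\phi$ locally uniformly, with $1/(2j)\le\phi_j'\le1$, and put $\beta_j=\phi_j^{-1}$. Let $v_j$ solve the Cauchy problem with $\phi_j$ in place of $\phi$. Then $v_j\to v$ locally uniformly.

Let $K=\sup|F(D^2v_0)|$. The functions $v_0+t\phi_j(\pm K)$ are upper and lower barriers for $v_j$. Comparing $v_j$ with its time translates, we find that
$$w^h(x,t)=\frac{v_j(x,t+h)-v_j(x,t)}h\in[\phi_j(-K),\phi_j(K)]\qquad\text{for }h>0.$$
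For fixed $j$ the equation is uniformly parabolic and translation invariant. By the Krylov--Safonov estimate for differences of solutions \cite{W}, the functions $w^h$ are locally equicontinuous. Hence $u_j=\p_tv_j$ exists and is continuous for $t>0$. Moreover $|\beta_j(u_j)|\le K$, and $w^h\to u_j$ locally uniformly as $h\to0$.

Since $\p_tv_j$ is continuous, each time slice is a viscosity solution of
$$F(D^2v_j(\cdot,t))=\beta_j(u_j(\cdot,t)).$$
This is seen by adding a large quadratic penalty in time to a spatial test function. We subtract the equations at times $t+h$ and $t$, using \cite[Theorem 3.2]{CIL}. This gives
$$\Mm(D^2w^h)\le b^h\,\p_tw^h\le\Mp(D^2w^h),\qquad b^h(x,t)=\int_0^1\beta_j'\big(su_j(x,t+h)+(1-s)u_j(x,t)\big)\,ds.$$
As $h\to0$, we have $b^h\to\beta_j'(u_j)$ locally uniformly. Therefore $u_j$ is a solution of \eqref{eq} for $\beta_j$.

By Theorem \ref{main}, the bounded sequence $u_j$ is locally equicontinuous in $\R^n\times(0,\infty)$. A subsequence converges locally uniformly, and its limit is $v_t$.
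\end{proof}

\begin{thebibliography}{GSV}

\bibitem[Cab]{Cab} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature. {\it Comm. Pure Appl. Math.} {\bf 50} (1997), 623--665.

\bibitem[CE]{CE} L. A. Caffarelli and L. C. Evans, Continuity of the temperature in the two-phase Stefan problem. {\it Arch. Rational Mech. Anal.} {\bf 81} (1983), 199--220.

\bibitem[CS]{CS} H. A. Chang-Lara and M. S. Santos, H\"older regularity for non-variational porous media type equations. {\it J. Differential Equations} {\bf 360} (2023), 347--372.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations. {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 1--67.

\bibitem[D]{D} E. DiBenedetto, Continuity of weak solutions to certain singular parabolic equations. {\it Ann. Mat. Pura Appl.} {\bf 130} (1982), 131--176.

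\bibitem[DUV]{DUV} E. DiBenedetto, J. M. Urbano and V. Vespri, Current issues on singular and degenerate evolution equations. In {\it Handbook of Differential Equations: Evolutionary Equations}, Vol. I, North-Holland, 2004, 169--286.

\bibitem[DV]{DV} E. DiBenedetto and V. Vespri, On the singular equation $\beta(u)_t=\Delta u$. {\it Arch. Rational Mech. Anal.} {\bf 132} (1995), 247--309.

\bibitem[GL]{GL} U. Gianazza and N. Liao, Continuity of the temperature in a multi-phase transition problem. {\it Math. Ann.} {\bf 384} (2022); arXiv:2109.04435.

\bibitem[GSV]{GSV} U. Gianazza, B. Stroffolini and V. Vespri, Interior and boundary continuity of the solution of the singular equation $(\beta(u))_t=\mathcal Lu$. {\it Nonlinear Anal.} {\bf 56} (2004), 157--183.

\bibitem[GV]{GV} U. Gianazza and V. Vespri, Continuity of weak solutions of a singular parabolic equation. {\it Adv. Differential Equations} {\bf 8} (2003), 1341--1376.

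\bibitem[IS]{IS} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large. {\it J. Eur. Math. Soc.} {\bf 18} (2016), 1321--1338.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients. {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980), 161--175.

\bibitem[LSU]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, {\it Linear and quasilinear equations of parabolic type.} American Mathematical Society, 1968.

\bibitem[Le]{Le} N. Q. Le, Polynomial decay in $W^{2,\varepsilon}$ estimates for viscosity supersolutions of fully nonlinear elliptic equations. {\it Math. Res. Lett.} {\bf 27} (2020), 189--207.

\bibitem[Sac]{Sac} P. E. Sacks, Continuity of solutions of a singular parabolic equation. {\it Nonlinear Anal.} {\bf 7} (1983), 387--409.

\bibitem[Sav]{Sav} O. Savin, Small perturbation solutions for elliptic equations. {\it Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

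\bibitem[T]{T} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations. {\it Comm. Partial Differential Equations} {\bf 10} (1985), 543--553.

\bibitem[W]{W} L. Wang, On the regularity theory of fully nonlinear parabolic equations. I, II. {\it Comm. Pure Appl. Math.} {\bf 45} (1992), 27--76 and 141--178.

\bibitem[Z]{Z} W. P. Ziemer, Interior and boundary continuity of weak solutions of degenerate parabolic equations. {\it Trans. Amer. Math. Soc.} {\bf 271} (1982), 733--748.

\end{thebibliography}

\end{document}
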